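\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\bL}{\mathbf L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dl}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
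\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Smooth densities and total variation approximation]
{Smooth densities and total variation approximation of semilinear SPDE with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study space-time discretizations of the stochastic heat equation with multiplicative L\'evy white noise when the test function is only bounded and measurable. For finitely many linear observables of the path, the order of convergence in total variation is shown to equal the weak order for smooth test functions. The coefficients need only be Lipschitz continuous, and the noise may be Gaussian or of pure jump type with infinite variance. The proof rests on a coupling that is local in space and time. It also shows that the observables have an infinitely differentiable joint density and that the equation is strong Feller.
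\end{abstract}

\maketitle

\section{Introduction}

Many questions asked of a stochastic partial differential equation (SPDE) with L\'evy noise concern probabilities. A typical one is whether the amount of a pollutant in a given region exceeds a threshold at one of several observation times. The test function is then an indicator, and the existing weak error analysis does not apply. For linear equations \cite{AL17,KLS,LS}, for semilinear equations with additive noise \cite{AL}, and for equations with multiplicative, spatially regular Gaussian and Poisson noise \cite{CHLW}, the error bounds involve derivatives of the test function. For finite-dimensional diffusions, Bally and Talay \cite{BT} showed that such derivatives can be dispensed with. Br\'ehier \cite{Bre} proved that this fails for SPDE if all bounded continuous functions on the state space are admitted. He left open for which smaller classes of irregular test functions good rates survive. We show that the weak rate survives for all bounded measurable functions of finitely many linear observables of the path.

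The equation under consideration is
\begin{equation}\label{eq:SPDE}
\partial_tX=\Delta_x X+f(X)+\sigma(X)\dot L\quad\text{on }(0,T]\times\cO,\qquad X(0)=X_0,
\end{equation}
with zero Dirichlet condition on a bounded open set $\cO\subset\R^d$, $d\geq1$. The functions $f$ and $\sigma$ are Lipschitz continuous, and $\sigma$ is bounded away from zero and infinity. The noise $\dot L$ is a L\'evy space-time white noise whose small jumps are $p$-summable for some $p\in(1,2]$ with
\begin{equation}\label{eq:beta}
\beta:=1-\tfrac d2(p-1)>0 .
\end{equation}
It must have a Gaussian part or a mild amount of small jump activity, see Assumption~\ref{as:noise}. Its L\'evy measure need not be smooth or symmetric. We discretize on a cube by multilinear finite elements with mesh size $h$ and the implicit Euler method with step size $k$ proportional to $h^2$, and call the result $X_h$. As in \cite{AL}, the path is observed through finite measures $\mu_i$ in time:
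\begin{equation}\label{eq:Pi}
\Pi(X):=\Big(\int_{(0,T]}\langle X(t),\psi_i\rangle\,\mu_i(\dl t)\Big)_{i=1,\dots,m}.
\end{equation}
Local averages and Fourier coefficients at several times are of this form, and so are their time integrals.

Our main result is Theorem~\ref{thm:main}. Let $d_j$ denote the weak error over test functions with $j$ bounded derivatives. Then, for all $j\in\N$ and $\eps,R>0$,
\begin{equation}\label{eq:main}
d_{\TV}\big(\Pi(X_h),\Pi(X)\big)\leq C\,h^{-\eps}\,d_j\big(\Pi(X_h),\Pi(X)\big)+C\,h^R .
\end{equation}
Since $d_j\leq d_{\TV}$, the order of convergence does not depend on the regularity of the test function. Corollary~\ref{cor:rates} gives explicit rates for noise with finite mean: every order below $2\beta/p$ in general, and every order below $2\beta$ for additive noise and Lipschitz continuous $f'$. For $d=1$ and $p=2$ the latter is the rate of \cite{AL}, twice the strong rate, now in total variation. For additive $\alpha$-stable noise, $\alpha>1$, it is $2-d(\alpha-1)$.

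Behind \eqref{eq:main} lies a regularity result, Theorem~\ref{thm:density}: the vector $\Pi(X)$ has a $C^\infty$ density, with bounds that are uniform in $X_0$, although $f$ and $\sigma$ are merely Lipschitz continuous. This has no analogue in finite dimensions. The invariant density of the scalar equation $\dl Y=f(Y)\dl t+\dl B$, for instance, has exactly one derivative more than $f$. The same construction yields the strong Feller property of \eqref{eq:SPDE}, Theorem~\ref{thm:SF}.

Repeated Malliavin integration by parts is not available under our assumptions. We use instead that distant parts of $\cO$ hardly interact over a short time. Given a large frequency $\xi$, we select many disjoint space-time slabs. In each slab we modify the noise, without changing its law, so that $\xi\cdot\Pi(X)$ moves by about $\pi$. The disturbance is then removed, up to an exponentially small remainder, before it can leave the slab. The modifications can be switched on and off independently, and each slab contributes a factor $\frac12$ to a bound for the characteristic function. The argument applies to $X$ and $X_h$ alike.

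Several ingredients come from earlier work. Steering one solution towards another at a Girsanov cost is the idea of asymptotic and generalized couplings \cite{Hai,KS}. Localization of the stochastic heat equation is used in \cite{CJK}. Extracting conditionally independent or Bernoulli variables is a classical route to local limit theorems \cite{DT,McD}. The final passage from smooth to measurable test functions follows the pattern of the regularization lemmas in \cite{BCP}. Proposition~\ref{prop:smooth}(ii) adapts the duality argument of \cite{AL17,AL}.

The total variation estimates for SPDE schemes that we are aware of concern Gaussian noise. They treat time discretizations of equations with additive noise \cite{Bre2,CCHS}, or the convergence of the density of a point value \cite{HJS}. For Gaussian noise and smooth coefficients, point values have smooth densities \cite{BP,MN}, and \cite{Fou} proves existence of a density in the presence of jumps. The strong Feller property is known for nondegenerate Gaussian noise \cite{PZ} and for additive cylindrical stable noise \cite{PrZ}. To our knowledge Theorem~\ref{thm:SF} is new for multiplicative pure jump white noise. Our results do not cover point values or degenerate $\sigma$. We also do not claim that the order $2\beta/p$ is optimal; by \eqref{eq:main}, any better order for smooth test functions carries over to total variation.

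Section~\ref{sec:prel} fixes the notation (Subsection~\ref{sub:not}) and describes the noise (Subsection~\ref{sub:noise}). In Section~\ref{sec:reg} we introduce a class of equations that contains both \eqref{eq:SPDE} and its discretization (Subsection~\ref{sub:eq}), explain how solutions are steered (Subsection~\ref{sub:steer}), and prove the regularity results (Subsection~\ref{sub:reg}). Section~\ref{sec:weak} contains the main result (Subsection~\ref{sub:main}), two estimates for the scheme (Subsections~\ref{sub:shift} and \ref{sub:smooth}), and the proof of the main result (Subsection~\ref{sub:proof}). The discrete heat kernel is estimated in the appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}\label{sub:not}
The exponent $p$ is fixed in Assumption~\ref{as:noise} below, and $p'=p/(p-1)$. We write $\|\cdot\|$ for the norm of $L^p=L^p(\cO)$, $\langle\cdot,\cdot\rangle$ for the pairing with $L^{p'}$, and $\lambda$ for Lebesgue measure in space-time. Positive constants $c,C$ may change from line to line.

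For random elements $Y,Y'$ we let $d_{\TV}(Y,Y')$ be the supremum of $|\E\varphi(Y)-\E\varphi(Y')|$ over all measurable $\varphi$ with $|\varphi|\leq1$. For random vectors, $d_j(Y,Y')$ is the supremum over those $\varphi\in C^j$ whose partial derivatives of orders $0,\dots,j$ are bounded by one. If $q>0$ and $\varpi$ is a signed measure on $\R^m$ with $\int(1+|y|^q)\,|\varpi|(\dl y)\leq C_1$, then
\begin{equation}\label{eq:fourier}
\|\varpi\|_{\TV}\leq C(m,q,C_1)\,\|\widehat\varpi\|_{L^1}^{q/(q+m)} .
\end{equation}
Indeed, Fourier inversion gives $\|\varpi\|_{\TV}\leq Cr^m\|\widehat\varpi\|_{L^1}+C_1r^{-q}$ for every $r>0$.

By Gronwall's lemma we mean the following statement, see \cite[Lemma~A.1]{AL}. Let $\gamma\in[0,1)$ and let $e\geq0$ be integrable on a bounded interval. If $e(t)\leq At^{-\gamma}+C_1\int_0^t(t-s)^{\beta-1}e(s)\,\dl s$, then $e(t)\leq CAt^{-\gamma}$ with $C$ independent of $A$.

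\subsection{L\'evy white noise}\label{sub:noise}

\begin{assumption}[Noise]\label{as:noise}
Let $W$ be a Gaussian white noise on $(0,T+1]\times\cO$, and let $N$ be an independent Poisson random measure on $(0,T+1]\times\cO\times\R$ with intensity $\lambda\otimes\nu$. With $\tilde N=N-\lambda\otimes\nu$, $a\geq0$ and $b\in\R$, set
\[
L=b\lambda+\sqrt a\,W+\int_{|z|\leq1}z\,\tilde N(\cdot,\dl z)+\int_{|z|>1}z\,N(\cdot,\dl z).
\]
\begin{itemize}
\item[(i)] There are $p\in(1,2]$ with $p<1+\frac2d$ and $q\in(0,1]$ such that $\int\min(|z|^p,|z|^q)\,\nu(\dl z)<\infty$. If $p<2$, then $a=0$.
\item[(ii)] The function
\[
\kappa(\eps):=\eps^{-2}\Big(a+\int_{|z|\leq\eps}z^2\,\nu(\dl z)\Big)
\]
satisfies $\kappa(\eps)/|\log\eps|^j\to\infty$ as $\eps\to0$, for every $j\in\N$.
\end{itemize}
\end{assumption}

This assumption is in force throughout. The number $\beta$ in \eqref{eq:beta} belongs to $(0,1)$. For $j=1$, condition (ii) is Kallenberg's condition for smoothness of infinitely divisible laws \cite{Kal}. We regard $\bL:=(W,N)$ as a random element of a standard Borel space.

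\begin{example}
Condition (ii) holds if $a>0$. Both conditions hold for every $\alpha$-stable or tempered $\alpha$-stable L\'evy measure with $0<\alpha<\min(2,1+\frac2d)$, with any admissible $p>\alpha$ and $q<\alpha$. They also hold for the purely atomic measure $\sum_{j\geq1}2^{\alpha j}\delta_{2^{-j}}$.
\end{example}

To deal with heavy tails we compute moments under an equivalent measure $\Q$. Its density with respect to $\bP$ is a constant multiple of $\prod|z|^{q-p}$, where the product runs over the finitely many atoms of $N$ with $|z|>1$. Under $\Q$ the L\'evy measure becomes $\nu_\Q(\dl z)=\max(1,|z|)^{q-p}\nu(\dl z)$, and nothing else changes. Since $\int|z|^p\,\nu_\Q(\dl z)<\infty$, the exponential formula for Poisson measures gives
\[
\E_\Q(\dl\bP/\dl\Q)^{p/(p-q)}=C\,\E_\Q\prod|z|^p<\infty .
\]
By H\"older's inequality, every random variable $Z$ and every event $A$ thus satisfy
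\begin{equation}\label{eq:PQ}
\E|Z|^q\leq C\,(\E_\Q|Z|^p)^{q/p},\qquad \bP(A)\leq C\,\Q(A)^{q/p}.
\end{equation}

We need two standard facts about a Poisson random measure $\mathcal N$ with intensity $\mathfrak n$. For predictable $g$, the Burkholder--Davis--Gundy inequality and $p\leq2$ imply
\begin{equation}\label{eq:BDG}
\E\Big|\int g\,\dl(\mathcal N-\mathfrak n)\Big|^p\leq C\,\E\int|g|^p\,\dl\mathfrak n .
\end{equation}
For a bounded functional $F$ let $D_wF=F(\mathcal N+\delta_w)-F(\mathcal N)$ be its Malliavin derivative. For $g\in L^1(\mathfrak n)$, Mecke's formula \cite[Theorem~4.1]{LP} gives the duality relation
\begin{equation}\label{eq:mecke}
\E\Big[F\int g\,\dl(\mathcal N-\mathfrak n)\Big]=\int g(w)\,\E[D_wF]\,\mathfrak n(\dl w).
\end{equation}

\section{Regularity of the law for a class of semilinear SPDE}\label{sec:reg}

\subsection{Assumptions and basic estimates}\label{sub:eq}

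\begin{assumption}[Coefficients and observables]\label{as:coef}
\leavevmode
\begin{itemize}
\item[(i)] The functions $f,\sigma\colon\R\to\R$ are Lipschitz continuous, $\sigma$ is bounded, and $\sigma_0:=\inf\sigma>0$. The initial value $X_0\in L^p$ is deterministic.
\item[(ii)] In \eqref{eq:Pi}, the $\mu_i$ are finite Borel measures on $(0,T]$ and $\psi_i\in L^{p'}$. The signed measures $\mu_i(\dl t)\psi_i(x)\dl x$, $i=1,\dots,m$, are linearly independent.
\end{itemize}
\end{assumption}

Put $\mu=\sum_i\mu_i$. By (ii) we can fix a subspace $\mathcal W$ of $C_c^\infty((0,T+1)\times\cO)$ that $\Pi$ maps bijectively onto $\R^m$.

Continuous and discrete time are treated together. For $k\in[0,1)$ let $\T=k\N_0$ if $k>0$ and $\T=[0,\infty)$ if $k=0$. Let $\fl t$ be the largest element of $\T$ not exceeding $t$.

\begin{assumption}[Semigroup]\label{as:kernel}
$(S(t))_{t\in\T}$ is a semigroup on $L^p$ with $S(0)=\mathrm{id}$. For $t\in\T\cap(0,T+1]$ the operator $S(t)$ has a kernel $G_t$, and
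\begin{align}
|G_t(x,y)|&\leq C_0\,t^{-d/2}\exp\big(-2|x-y|/(C_0\sqrt t)\big),\label{eq:K1}\\
\|S(t)u-u\|_\infty&\leq C_0\sqrt t\,|u|_{\mathrm{Lip}}\label{eq:K2}
\end{align}
for all Lipschitz functions $u$ on $\R^d$ that vanish outside $\cO$.
\end{assumption}

The Dirichlet heat semigroup of any bounded open set satisfies this with $k=0$. Its kernel is dominated by the Gauss kernel, and \eqref{eq:K2} follows by writing $S(t)u(x)$ as the expectation of $u$ along a Brownian motion stopped at the boundary. For the finite element semigroup see Lemma~\ref{lem:kernel}. In this section, constants depend on $S$ and $k$ only through $C_0$, and they do not depend on $X_0$.

For a random measure $\Lambda$ write
\[
(S\star\Lambda)(t,x)=\int_0^{\fl t}\!\!\int_\cO G_{\fl t-\fl s}(x,y)\,\Lambda(\dl s,\dl y).
\]
Note that $\fl t-\fl s\geq(t-s)/2$ for $s<\fl t$. We study the equation
\begin{equation}\label{eq:mild}
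X(t)=S(\fl t)X_0+S\star\big(f(X)\lambda+\sigma(X)L\big)(t),\qquad t\in[0,T+1],
\end{equation}
where integrands are understood as predictable versions. For the heat semigroup this is the mild form of \eqref{eq:SPDE}.

\begin{lemma}\label{lem:conv}
Let $\tau\in(0,T+1]$, $\emptyset\neq B\subset\cO$ and $\omega_B(x)=\exp\big(\dist(x,B)/(C_0\sqrt\tau)\big)$. For $t\leq\tau$, $u\in L^p$, predictable $g$ and $\Lambda\in\{\lambda,L\}$ we have $\|\omega_BS(\fl t)u\|\leq C\|\omega_Bu\|$ and
\begin{equation}\label{eq:conv}
\E_\Q\|\omega_B\,(S\star g\Lambda)(t)\|^p\leq C\int_0^t(t-s)^{\beta-1}\,\E_\Q\|\omega_B\,g(s)\|^p\,\dl s ,
\end{equation}
with $C$ independent of $B$ and $\tau$. The choice $B=\cO$ gives unweighted estimates.
\end{lemma}

\begin{proof}
For $r\leq\tau$, \eqref{eq:K1} gives $\omega_B(x)|G_r(x,y)|\leq\bar G_r(x-y)\omega_B(y)$, where $\bar G_r(x)=C_0r^{-d/2}e^{-|x|/(C_0\sqrt r)}$. We have $\int\bar G_r\leq C$ and $\int\bar G_r^p\leq Cr^{\beta-1}$. Young's inequality yields the first claim and the case $\Lambda=\lambda$. Under $\Q$, the noise $L$ is the sum of a multiple of $\lambda$, of $\sqrt aW$, and of a compensated Poisson integral. For the last two terms apply the It\^o isometry and \eqref{eq:BDG} at each $x$, and integrate over $x$.
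\end{proof}

By Lemma~\ref{lem:conv} and Picard iteration, as in \cite{SLB}, equation \eqref{eq:mild} has a unique solution with $\sup_t\E_\Q\|X(t)\|^p<\infty$. It is a measurable function of the noise and has the Markov property at the times in $\T$. By Gronwall's lemma, solutions with initial values $X_0,X_0'$ satisfy
\begin{equation}\label{eq:stab}
\E_\Q\|X(t)\|^p\leq C(1+\|X_0\|^p),\qquad \E_\Q\|X(t)-X'(t)\|^p\leq C\|X_0-X_0'\|^p .
\end{equation}
For a Borel set $B\subset\cO$ let $X^B=X^B(\bL)$ be the solution of \eqref{eq:mild} with $\sigma$ replaced by $\one_B\sigma$. It depends only on the noise in $B$.

\begin{lemma}[Localization]\label{lem:loc}
If $\dist(B',\cO\setminus B)\geq\varrho$ and $t\leq\tau$, then
\[
\E_\Q\|\one_{B'}(X(t)-X^B(t))\|^p\leq C\exp\big(-p\varrho/(C_0\sqrt\tau)\big).
\]
\end{lemma}

\begin{proof}
The difference $X-X^B$ equals
\[
S\star\big((f(X)-f(X^B))\lambda+\one_B(\sigma(X)-\sigma(X^B))L+\one_{\cO\setminus B}\,\sigma(X)L\big).
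\]
The weight $\omega=\omega_{\cO\setminus B}$ equals one on $\cO\setminus B$, and $\sigma$ is bounded. Lemma~\ref{lem:conv} and Gronwall's lemma give $\E_\Q\|\omega(X(t)-X^B(t))\|^p\leq C$. On $B'$ we have $\omega\geq\exp(\varrho/(C_0\sqrt\tau))$.
\end{proof}

\subsection{Steering the solution}\label{sub:steer}
A drift cannot simply be added to a pure jump noise, because the resulting law would be singular. It can be imitated by inserting and deleting very small jumps. Throughout this subsection we fix $B\subset\cO$ and write $X$ for $X^B$.

We realize the atoms of $N$ with $|z|\leq1$ as the atoms with mark $u\leq1$ of a Poisson random measure $\mathcal N(\dl s,\dl y,\dl z,\dl u)$ with intensity $\mathfrak n=\lambda\otimes\nu\otimes\dl u$ on $\{|z|\leq1,\,u>0\}$. The filtration $(\cF_t)$ is generated by $W$, $N$ and $\mathcal N$.

\begin{definition}[Stages]\label{def:stage}
A \emph{stage} consists of an interval $(r,r']$ with endpoints in $\T\cap[0,1]$, a \emph{level} $\eta>0$, a \emph{gain} $\rho\geq1$ with $\eta\rho\leq1$, and a \emph{control} $g$. The interval, level and gain are deterministic. The control is an $\cF_r$-measurable random function on $(r,r']\times\cO$ that vanishes outside $B$ and satisfies $|g|\leq\eta\rho$. The \emph{cost} of the stage is
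\[
\rho^{2p'}/\kappa(\eps),\qquad\text{where }\eps:=\eta\rho^{-1/(p-1)}\leq\eta .
\]
\end{definition}

Consider finitely many consecutive stages, starting at time zero, with total cost $H\leq\sigma_0/2$. On each stage put
\[
\theta=\frac{g}{\sigma(X)\,\eps^2\kappa(\eps)},\qquad \theta_z=\theta\,z\,\one_{|z|\leq\eps},
\]
and put $g=\theta=0$ after the last stage. Since $\eta\rho/\eps=\rho^{p'}$, we have $|\theta_z|\leq H/\sigma_0\leq\frac12$. Let $W'=W+\sqrt a\,\theta\lambda$. Let $N'$ consist of the atoms of $N$ with $|z|>1$ and the atoms of $\mathcal N$ with $u\leq1+\theta_z(s,y)$. Then $\bL'=(W',N')$ agrees with $\bL$ wherever the controls vanish.

Let $X'$ be $X^B(\bL')$, started from some $X_0'\in L^p$, and set $v=X'-X$. Since $v(r)$ is determined by the stages before time $r$, the control on $(r,r']$ may depend on it. The linear response on this stage is
\[
\bar v(t)=S(\fl t-r)v(r)+(S\star\one_{(r,r']}g\lambda)(t),\qquad t\in[r,r'].
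\]

\begin{lemma}\label{lem:steer}
In this situation the following hold.
\begin{itemize}
\item[(i)] The laws of $\bL'$ and $\bL$ are equivalent, so that $X'$ is well defined, and $d_{\TV}(\bL',\bL)\leq C\sqrt H$.
\item[(ii)] If $A\in\cF_r$ and $\sup_{t\in[r,r']}\|\bar v(t)\|\leq C_1\eta$ on $A$, then
\[
\E_\Q\one_A\|v(t)-\bar v(t)\|^p\leq C(r'-r)^\beta\eta^p,\qquad t\in[r,r'].
\]
\item[(iii)] If $X_0'=X_0$ and the controls up to time $t\leq\tau$ vanish outside $B'$, then $\E_\Q\|\omega_{B'}v(t)\|^p\leq C$.
\end{itemize}
The constants do not depend on $B$, $B'$, $\tau$ or the stages.
\end{lemma}

\begin{proof}
The compensator of $N'$ is $(1+\theta_z)\lambda\otimes\nu$. Let $Z$ be the terminal value of the stochastic exponential of
\[
-\int\sqrt a\,\theta\,\dl W-\int\frac{\theta_z}{1+\theta_z}\,\dl\big(N'-(1+\theta_z)\lambda\otimes\nu\big).
\]
The jumps of this martingale are at least $-\frac13$. On a stage, its predictable bracket grows at rate at most
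\[
2\int_\cO\theta^2\eps^2\kappa(\eps)\,\dl y\leq C\rho^{2p'}/\kappa(\eps).
\]
Hence $Z>0$, $\E Z=1$ and $\E Z^2\leq e^{CH}$. By Girsanov's theorem \cite[Sections~II.4 and III.3]{JS}, under $Z\cdot\bP$ the pair $\bL'$ has the deterministic characteristics of $\bL$, and therefore its law. Thus $d_{\TV}(\bL',\bL)\leq\E|Z-1|\leq C\sqrt H$, which proves (i).

The L\'evy noise built from $\bL'$ is
\[
L'=L+\frac g{\sigma(X)}\lambda+M,\qquad M=\int z\,(\one_{u\leq1+\theta_z}-\one_{u\leq1})\,(\mathcal N-\mathfrak n)(\cdot,\dl z,\dl u).
\]
By the choice of $\eps$,
\[
\int|z|^p|\theta_z|\,\nu(\dl z)\leq|\theta|\,\eps^{p-1}\eps^2\kappa(\eps)\leq\sigma_0^{-1}\eta^p\,\one_{g\neq0}.
\]
So \eqref{eq:conv} holds for $\Lambda=M$, with an additional factor $\eta\one_{g\neq0}$ inside the norm on the right. In particular it holds for $\Lambda=L'$. Stochastic integrals, and hence the Picard iterates of the equation driven by $L'$, are unaffected by an equivalent change of measure. It follows that $X'$ solves this equation under $\Q$ and that $\sup_t\E_\Q\|X'(t)\|^p<\infty$. Consequently
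\begin{equation}\label{eq:v}
\begin{aligned}
v(t)=S(\fl t)v(0)+S\star\big(&g\lambda+\sigma(X)M+(f(X')-f(X))\lambda\\
&+\one_B(\sigma(X')-\sigma(X))L'\big)(t).
\end{aligned}
\end{equation}
Restart this equation at time $r$ and put $e(t)=\E_\Q\one_A\|v(t)-\bar v(t)\|^p$. Then
\[
e(t)\leq C\int_r^t(t-s)^{\beta-1}\big(e(s)+\eta^p\big)\,\dl s,
\]
and (ii) follows from Gronwall's lemma. For (iii), note that $|g|\leq1$, $\eta\leq1$, and $\omega_{B'}=1$ where $g\neq0$. Hence $e(t)=\E_\Q\|\omega_{B'}v(t)\|^p$ satisfies the last inequality with $r=0$ and $\eta=1$.
\end{proof}

The following stage halves the distance between $X'$ and $X$. Let $\Delta\in\T$ be small and positive, $r'=r+2\Delta$ and $B'\subset B$. Let $A\in\cF_r$ be an event on which $\|v(r)\|\leq\eta$. The \emph{halving stage} with these data has level $\eta$, gain $\rho=\Delta^{-2-d}$ and control
\[
g(s)=-\one_A\,\one_{(r+\Delta,r']}(s)\,\Delta^{-1}\,\one_{B'}S(\fl s-r)v(r).
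\]
By \eqref{eq:K1}, $|g|\leq C\Delta^{-1-d/2}\eta\leq\rho\eta$. On $A$ we have $\|\bar v(t)\|\leq C\eta$, and the semigroup property gives
\begin{equation}\label{eq:leak}
\bar v(r')=\frac1\Delta\int_{r+\Delta}^{r'}S(r'-\fl s)\,\one_{\cO\setminus B'}\,S(\fl s-r)v(r)\,\dl s .
\end{equation}
Lemma~\ref{lem:steer}(ii) and Markov's inequality yield
\begin{equation}\label{eq:half}
\Q\big(A\cap\{\|v(r')\|>\eta/2\}\big)\leq C\Delta^\beta+C\eta^{-p}\,\E_\Q\one_A\|\bar v(r')\|^p .
\end{equation}

\subsection{Regularity results for the law of the solution}\label{sub:reg}
The next estimate is the core of the article.

\begin{prop}[Fourier estimate]\label{prop:fourier}
Let Assumptions~\ref{as:coef} and \ref{as:kernel} hold, and let $X$ solve \eqref{eq:mild}. There are $K\in\N$ and $c,C>0$ such that
\[
\big|\E\,e^{\ii\xi\cdot\Pi(X)}\big|\leq C\,|\xi|\,e^{-cn}
\]
for all $n\in\N$ and $\xi\in\R^m$ with
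\begin{equation}\label{eq:cond}
k\leq n^{-K},\qquad|\xi|\geq n^K,\qquad\inf\{\kappa(\eps):0<\eps\leq|\xi|^{-1/2}\}\geq n^K .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $n$ is large and $|\xi|\leq e^n$, since otherwise the claim is trivial. Fix integers $K_0\geq12p/\beta$ and $K\geq2p'(2+d)K_0+3$. Choose $\Delta\in\T\cap[n^{-K_0},2n^{-K_0}]$ and set $\delta=n\Delta$ and $\tau=4\delta$. Then
\begin{equation}\label{eq:par}
\delta^{\beta/p}+n\sqrt\delta+k/\delta\leq n^{-4},\qquad n^{-2}/(C_0\sqrt\tau)\geq n^2 .
\end{equation}

\emph{Step 1: a time window and many slabs.}
Let $e=\xi/|\xi|$, and let $w\in\mathcal W$ satisfy $\Pi(w)=e$. The $C^2$ norm of $w$ is bounded uniformly in $e$, and $w(t)=0$ for $t\leq\delta$. Let $\chi(r)=\max(1-|r|,0)$. For $1\leq i\leq T/\delta+1$ put
\[
w^i(t,x)=\chi(t/\delta-i)\,w(t,x),\qquad \mathfrak m_i=\delta+\mu\big(((i-1)\delta,(i+3)\delta]\big).
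\]
Then $\sum_ie\cdot\Pi(w^i)=1$ and $\sum_i\mathfrak m_i\leq C$. Fix $i$ with $e\cdot\Pi(w^i)\geq c\,\mathfrak m_i$, and write $\mathfrak m=\mathfrak m_i$.

For $j\in\Z$ let $w_j(t,x)=\chi(nx_1-j)w^i(t,x)$ and $O_j=e\cdot\Pi(w_j)$. At most $Cn$ of these numbers are nonzero, and their sum is at least $c\,\mathfrak m$. Hence, for a small $c_1>0$, those with $O_j\geq c_1\mathfrak m/n$ sum to at least $c\,\mathfrak m/2$. On the other hand, H\"older's inequality gives $\sum_{j\in I}|O_j|\leq C\mathfrak m(|I|/n)^{1/p}$ for every finite $I\subset\Z$. So there is a set $J\subset\Z$, whose elements differ by at least $8$, with
\begin{equation}\label{eq:J}
cn\leq|J|\leq Cn,\qquad c_1\mathfrak m/n\leq O_j\leq C\quad\text{for }j\in J .
\end{equation}
Define the slabs $B_j^\varrho=\{x\in\cO:|nx_1-j|<\varrho\}$. The slabs $B_j^4$, $j\in J$, are disjoint, and $w_j$ vanishes outside $B_j^1$.

We condition on the past at time $(i-1)\delta$ and move this time to zero, shifting the measures $\mu_1,\dots,\mu_m$ and the functions $w_j$ accordingly. Then $w_j$ vanishes outside the time interval $(0,2\delta)$. Put
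\[
\Theta(u)=\xi\cdot\Pi(\one_{(0,\tau]}u),\qquad \Phi(x)=\E\big[e^{\ii\xi\cdot\Pi(\one_{(\tau,\infty)}X)}\,\big|\,X(\tau)=x\big],
\]
and $\Gamma(u)=e^{\ii\Theta(u)}\Phi(u(\tau))$. By the Markov property it suffices to bound $|\E\Gamma(X)|$ for an arbitrary deterministic $X_0$. By \eqref{eq:PQ} and \eqref{eq:stab},
\begin{equation}\label{eq:Phi}
|\Phi|\leq1,\qquad|\Phi(x)-\Phi(x')|\leq C\,(|\xi|\,\|x-x'\|)^q .
\end{equation}

\emph{Step 2: a coupling in one slab.}
Fix $j\in J$. We apply Subsection~\ref{sub:steer} with $B=B_j^4$ and $X_0'=X_0$. Let $\eta=\pi/(|\xi|O_j)$, so that $\Theta(\eta w_j)=\pi$. By \eqref{eq:cond}, \eqref{eq:J} and $\mathfrak m\geq\delta$,
\[
ce^{-n}\leq\eta\leq Cn^{K_0}/|\xi|\leq|\xi|^{-1/2}.
\]
We use $n+1$ stages, all with gain $\rho=\Delta^{-2-d}$ and level at most $\eta$. By \eqref{eq:cond} and the choice of $K$, we have $\eta\rho\leq1$, and the total cost is $H\leq(n+1)\rho^{2p'}n^{-K}\leq1/n$.

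The first stage is $(0,2\delta]$, with level $\eta$ and control $g=\eta\,\partial_tw_j$. The function $\partial_tw_j$ is bounded by $C/\delta\leq\rho$, and its Lipschitz constant in $x$ is at most $Cn/\delta$. By \eqref{eq:K2},
\[
\|\bar v(t)-\eta w_j(t)\|_\infty\leq C\eta\,(n\sqrt\delta+k/\delta).
\]
Lemma~\ref{lem:steer}(ii) and \eqref{eq:par} now give
\begin{equation}\label{eq:bump}
\E_\Q\|v(t)-\eta w_j(t)\|^p\leq C(\eta n^{-4})^p,\qquad t\in[0,2\delta].
\end{equation}

For $0\leq\ell\leq n$ put $r_\ell=2\delta+2\ell\Delta$, so that $r_n=\tau$, and
\[
\eta_\ell=2^{-\ell}n^{-3}\eta,\qquad A_\ell=\{\|v(r_{\ell'})\|\leq\eta_{\ell'}\text{ for }0\leq\ell'\leq\ell\}.
\]
On $(r_\ell,r_{\ell+1}]$, $\ell<n$, we use the halving stage with level $\eta_\ell$, event $A_\ell$ and set $B'=B_j^{1+(\ell+1)/n}$. All controls before $r_\ell$ vanish outside $B_j^{1+\ell/n}$, and this slab has distance at least $n^{-2}$ from $\cO\setminus B'$. Therefore \eqref{eq:leak}, Lemma~\ref{lem:conv}, Lemma~\ref{lem:steer}(iii) and \eqref{eq:par} yield
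\[
\E_\Q\one_{A_\ell}\|\bar v(r_{\ell+1})\|^p\leq Ce^{-pn^2}.
\]
Since $\eta_\ell\geq e^{-2n}$, \eqref{eq:half} shows that $\Q(A_\ell\setminus A_{\ell+1})\leq Cn^{-2}$. As $w_j(2\delta)=0$, \eqref{eq:bump} gives $\Q(A_0^c)\leq C/n$. Thus $\Q(A_n^c)\leq C/n$.

For $t\in[r_\ell,r_{\ell+1}]$ we have $w_j(t)=0$ and, by Lemma~\ref{lem:steer}(ii), $\E_\Q\one_{A_\ell}\|v(t)\|^p\leq C\eta_\ell^p$. Together with \eqref{eq:bump} and \eqref{eq:J} this implies
\[
\E_\Q\one_{A_n}\big|\Theta(\one_{B_j^3}v)-\pi\big|\leq C|\xi|\,\eta\,n^{-3}\,\mathfrak m\leq Cn^{-2}.
\]
By \eqref{eq:PQ}, events of small $\Q$-probability have small $\bP$-probability. By Lemma~\ref{lem:steer}(i) and a maximal coupling, an extension of the probability space carries a noise with the law of $\bL$ that equals $\bL'$ with probability at least $1-Cn^{-1/2}$.

Restricting this noise and $\bL$ to $(0,\tau]\times B_j^4$, we obtain a pair $(\bL_j^1,\bL_j^0)$ with the following properties. Each component has the law of the restriction of $\bL$. On an event $\mathcal G_j$ with $\bP(\mathcal G_j)\geq\frac34$, the components agree outside $B_j^2$, and
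\[
v_j:=\one_{B_j^3}\big(X^{B_j^4}(\bL_j^1)-X^{B_j^4}(\bL_j^0)\big)
\]
satisfies
\begin{equation}\label{eq:good}
\|v_j(\tau)\|\leq2^{-n},\qquad|\Theta(v_j)-\pi|\leq\tfrac12 .
\end{equation}

\emph{Step 3: averaging over the slabs.}
Let $B_*=\cO\setminus\bigcup_{j\in J}B_j^2$. On $[0,\tau]$ define $\tilde X=\tilde X(\bL)$ to be $X^{B_j^4}$ on $B_j^3$ for $j\in J$, and $X^{B_*}$ on the rest of $\cO$. Lemma~\ref{lem:loc}, \eqref{eq:par}, \eqref{eq:PQ} and \eqref{eq:Phi} give
\begin{equation}\label{eq:patch}
\E|\Gamma(X)-\Gamma(\tilde X)|\leq C\big(|\xi|\,n\,e^{-n^2}\big)^q .
\end{equation}
Take the couplings from Step 2 independently for $j\in J$, together with an independent noise outside $\bigcup_{j\in J}B_j^4$. For $\iota\in\{0,1\}^J$ let $\bL^\iota$ be assembled from this noise and the $\bL_j^{\iota_j}$. Each $\bL^\iota$ has the law of $\bL$ on $(0,\tau]\times\cO$, so
\[
\E\Gamma(\tilde X)=\E\Big[2^{-|J|}\sum_\iota\Gamma(\tilde X(\bL^\iota))\Big].
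\]
Let $J^*$ be the random set of those $j$ for which $\mathcal G_j$ occurs. Let $\iota^\circ$ arise from $\iota$ by setting the coordinates in $J^*$ to zero. The noises $\bL^\iota$ and $\bL^{\iota^\circ}$ agree on $B_*$, and hence
\[
\tilde X(\bL^\iota)=\tilde X(\bL^{\iota^\circ})+\sum_{j\in J^*}\iota_jv_j .
\]
By \eqref{eq:Phi} and \eqref{eq:good},
\[
\Big|\Gamma(\tilde X(\bL^\iota))-\Gamma(\tilde X(\bL^{\iota^\circ}))\prod_{j\in J^*}e^{\ii\iota_j\Theta(v_j)}\Big|\leq C\big(|\xi|\,n\,2^{-n}\big)^q .
\]
The average of the product over $(\iota_j)_{j\in J^*}$ has modulus $\prod_{j\in J^*}|\cos(\Theta(v_j)/2)|\leq4^{-|J^*|}$. By independence, $\E\,4^{-|J^*|}\leq(\frac34\cdot\frac14+\frac14)^{|J|}\leq2^{-|J|}$. With \eqref{eq:patch} we arrive at
\[
|\E\Gamma(X)|\leq2^{-|J|}+C\big(|\xi|\,n\,2^{-n}\big)^q\leq C|\xi|e^{-cn}.\qedhere
\]
\end{proof}

\begin{theorem}[Smooth densities]\label{thm:density}
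Let Assumption~\ref{as:coef} hold, and let $X$ be the mild solution to \eqref{eq:SPDE} on a bounded open set. Then $\Pi(X)$ has a $C^\infty$ density. Each derivative of this density is bounded, uniformly in $X_0\in L^p$.
\end{theorem}

\begin{proof}
Here $k=0$. By Assumption~\ref{as:noise}(ii), condition \eqref{eq:cond} holds with $n=\lceil(\log|\xi|)^2\rceil$ for large $|\xi|$. Thus
\begin{equation}\label{eq:decay}
\big|\E\,e^{\ii\xi\cdot\Pi(X)}\big|\leq C|\xi|\,e^{-c(\log|\xi|)^2},
\end{equation}
and the claim follows by Fourier inversion.
\end{proof}

\begin{remark}
Assumption~\ref{as:noise}(ii) cannot be replaced by $\nu(\R)=\infty$. Take $f=0$, $\sigma=1$, $a=0$, a bounded $\psi$, and the gamma measure $\nu(\dl z)=\one_{z>0}z^{-1}e^{-z}\dl z$. For large $|\xi|$, the characteristic function of $\langle X(T),\psi\rangle$ has modulus at least
\[
\exp\Big(-CT\int\min(1,\xi^2z^2)\,\nu(\dl z)\Big)\geq|\xi|^{-C'T}.
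\]
For small $T$ it is not square integrable, so there is no bounded density.
\end{remark}

\begin{theorem}[Strong Feller property]\label{thm:SF}
Let Assumption~\ref{as:coef}(i) hold and let $t\in(0,T]$. The law on $L^p$ of the solution $X(t)$ to \eqref{eq:SPDE} is a uniformly continuous function of $X_0\in L^p$ with respect to the total variation distance.
\end{theorem}

\begin{proof}
Let $i_0$ be large, $i_1>i_0$ and $\|X_0-X_0'\|\leq2^{-i_0}$. We apply Subsection~\ref{sub:steer} with $B=B'=\cO$. For $i=i_0,\dots,i_1-1$ we use a halving stage with level $2^{-i}$ and $\Delta_i=i^{-2/\beta}$, on the event that all earlier stages have ended with $\|v\|$ at most half their level. The total duration is less than $\min(t,1)$. The gains grow polynomially in $i$, while the jump scales $\eps$ are at most $2^{-i}$. By Assumption~\ref{as:noise}(ii) the stages are admissible, and stage $i$ costs at most $i^{-2}$. Hence $H\leq C/i_0$.

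The right-hand side of \eqref{eq:leak} vanishes. By \eqref{eq:half}, the event $A$ that all stages succeed satisfies $\Q(A^c)\leq C/i_0$. After the last stage the two noises agree, so $\E_\Q\one_A\|v(t)\|^p\leq C2^{-pi_1}$ by \eqref{eq:stab}. Let $P_t$ denote the transition operator, and let $\varphi$ be Lipschitz continuous on $L^p$ with $|\varphi|\leq1$. Lemma~\ref{lem:steer}(i) and \eqref{eq:PQ} give
\[
|P_t\varphi(X_0)-P_t\varphi(X_0')|\leq Ci_0^{-1/2}+Ci_0^{-q/p}+C\big(|\varphi|_{\mathrm{Lip}}2^{-i_1}\big)^q .
\]
Let $i_1\to\infty$ and take the supremum over $\varphi$. This supremum is the total variation distance.
\end{proof}

\section{Weak approximation with measurable test functions}\label{sec:weak}

\subsection{The main result and explicit rates}\label{sub:main}
From now on $S$, $G$ and $X$ refer to the heat equation \eqref{eq:SPDE}.

\begin{assumption}[Discretization]\label{as:disc}
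Let $\cO=(0,1)^d$ and fix $\vartheta>0$. For $h\in\{\frac12,\frac13,\dots\}$ with $k:=\vartheta h^2<1$, let $V_h\subset H_0^1(\cO)$ be the space of continuous piecewise multilinear functions on the uniform grid of width $h$. Let $P_h$ be the $L^2$ projection onto $V_h$, and define $A_h\colon V_h\to V_h$ by $\langle A_hu,u'\rangle=\langle\nabla u,\nabla u'\rangle$.
\end{assumption}

This relation between $k$ and $h$ balances the two terms of the bound $h^{2\gamma}+k^\gamma$ in \cite{AL}. Put $t_\ell=\ell k$ and $X_h^0=X_0$. The approximations $X_h^{\ell+1}\in V_h$ are determined by
\[
\langle X_h^{\ell+1}-X_h^\ell,u\rangle+k\langle\nabla X_h^{\ell+1},\nabla u\rangle=k\langle f(X_h^\ell),u\rangle+\int_{t_\ell}^{t_{\ell+1}}\!\!\int_\cO u\,\sigma(X_h^\ell)\,\dl L
\]
for all $u\in V_h$. We set $X_h(t)=X_h^\ell$ for $t\in[t_\ell,t_{\ell+1})$. Then $X_h$ solves \eqref{eq:mild} for the semigroup $S_h(t_\ell)=((\mathrm{id}+kA_h)^{-1}P_h)^\ell$, whose kernel we denote by $G^h$. By Lemma~\ref{lem:kernel}, Assumption~\ref{as:kernel} holds with $C_0$ independent of $h$. We abbreviate $Y=\Pi(X)$ and $Y_h=\Pi(X_h)$.

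\begin{theorem}[Convergence in total variation]\label{thm:main}
Let Assumptions~\ref{as:noise}, \ref{as:coef} and \ref{as:disc} hold. For all $j\in\N$ and $\eps,R>0$ there is a constant $C$, independent of $h$, such that
\[
d_j(Y_h,Y)\leq d_{\TV}(Y_h,Y)\leq C\,h^{-\eps}\,d_j(Y_h,Y)+C\,h^R .
\]
\end{theorem}

The proof is given in Subsections~\ref{sub:shift} and \ref{sub:proof}.

\begin{corollary}[Rates]\label{cor:rates}
Assume in addition that $q=1$, that $X_0$ and the $\psi_i$ are bounded, and that $\int t^{-\beta}\mu(\dl t)<\infty$. Let $\gamma\in[0,\beta)$. For every bounded measurable $\varphi\colon\R^m\to\R$,
\[
|\E[\varphi(Y_h)-\varphi(Y)]|\leq C\,\|\varphi\|_\infty\,h^{2\gamma/p}.
\]
If $\sigma$ is constant and $f$ has a Lipschitz continuous derivative, then
\[
|\E[\varphi(Y_h)-\varphi(Y)]|\leq C\,\|\varphi\|_\infty\,h^{2\gamma}.
\]
The constants depend neither on $h$ nor on $\varphi$.
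\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:smooth} below.
\end{proof}

\begin{example}
The condition on $\mu$ holds for point masses and for Lebesgue measure. For $d=1$ and $p=2$, which includes Gaussian white noise, the two limiting orders are $\frac12$ and $1$. For $\alpha$-stable noise with $1<\alpha<\min(2,1+\frac2d)$ they are $(2-d(\alpha-1))/\alpha$ and $2-d(\alpha-1)$. If $a=0$ and $\int|z|\,\nu(\dl z)<\infty$, we may let $p$ tend to one. Then every order below $2$ is attained, in every dimension and also for multiplicative noise.
\end{example}

\subsection{Regularity of the discrete law at very small scales}\label{sub:shift}
Because of the condition $k\leq n^{-K}$, Proposition~\ref{prop:fourier} says nothing about $Y_h$ at exponentially large frequencies. On the corresponding scales a crude argument suffices.

\begin{lemma}\label{lem:shift}
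Let the assumptions of Theorem~\ref{thm:main} hold, let $\theta,R>0$, and put $\varrho=\exp(-h^{-\theta})$. Then $d_{\TV}(Y_h+y,Y_h)\leq Ch^R$ for all $y\in\R^m$ with $|y|\leq\varrho$.
\end{lemma}

\begin{proof}
We may assume that $h$ is small. For $w\in\mathcal W$ put $\zeta(t)=S_h(k)w(\fl t)$. By \eqref{eq:K2}, the linear map $w\mapsto\Pi(\zeta)$ converges to $\Pi|_{\mathcal W}$ as $h\to0$. We can therefore choose $w$ with $\Pi(\zeta)=y$ and $\|w\|_\infty+\|\zeta\|_\infty\leq C\varrho$. Then $Y_h+y=\Pi(X_h+\zeta)$.

Both $X_h(t_\ell)$ and $X_h(t_\ell)+\zeta(t_\ell)$ are Markov chains started at $X_0$. Write $\Delta L=L((t_\ell,t_{\ell+1}],\cdot)$ and $u'=u-\zeta(t_\ell)$. From the state $u$ the chains move to
\[
S_h(k)\big[u+kf(u)+\sigma(u)\Delta L\big]\quad\text{and}\quad S_h(k)\big[u+kf(u)+g+\sigma(u')\Delta L\big],
\]
where $g=w(t_{\ell+1})-\zeta(t_\ell)+k(f(u')-f(u))$. We have $|g|+|\sigma(u')-\sigma(u)|\leq C\varrho$.

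For a grid cell $\mathcal K=x_{\mathcal K}+(0,h)^d$, let $P(x)\in\R^{2^d}$ be the vector of multilinear monomials in $(x-x_{\mathcal K})/h$. The operator $S_h(k)$ depends on its argument only through the integrals of $P$ over the cells, and different cells carry independent noise. Summing over time steps and cells, we obtain
\[
d_{\TV}(Y_h+y,Y_h)\leq Ch^{-d-2}\sup d_{\TV}(Z,Z'),
\]
where the supremum is over $\ell$, $u$ and $\mathcal K$, and
\[
Z=\int_{\mathcal K}P\sigma(u)\,\dl\Delta L,\qquad Z'=\int_{\mathcal K}P\sigma(u')\,\dl\Delta L+\int_{\mathcal K}Pg\,\dl x .
\]

By \eqref{eq:PQ} and \eqref{eq:BDG}, these vectors have bounded $q$-th moments and $\E|Z-Z'|^q\leq C\varrho^q$. Their characteristic functions thus differ by at most $C(\varrho|\xi|)^q$. The real part of the L\'evy exponent satisfies
\[
\tfrac12ar^2+\int(1-\cos rz)\,\nu(\dl z)\geq c\,\kappa(1/|r|).
\]
By equivalence of norms on multilinear polynomials, $|\xi\cdot P|\geq c|\xi|$ on a subset of $\mathcal K$ of measure $ch^d$. Hence, for every $j$ and large $|\xi|$, both characteristic functions are bounded in modulus by $\exp(-ch^{d+2}(\log|\xi|)^j)$.

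Choose $j$ with $(j-2)\theta/2\geq d+2$ and put $r=\exp(h^{-\theta/2})$. For $|\xi|\geq r$ the last bound is at most $\exp(-c(\log|\xi|)^2)$. The $L^1$ distance of the two characteristic functions is therefore at most $Cr^{2^d+1}\varrho^q+C/r\leq C/r$. By \eqref{eq:fourier}, $d_{\TV}(Z,Z')\leq Cr^{-c}$, which is smaller than any power of $h$.
\end{proof}

\subsection{Convergence for smooth test functions}\label{sub:smooth}

\begin{prop}\label{prop:smooth}
Under the general assumptions of Corollary~\ref{cor:rates} the following hold.
\begin{itemize}
\item[(i)] $d_1(Y_h,Y)\leq Ch^{2\beta/p}$.
\item[(ii)] If $\sigma$ is constant and $f$ has a Lipschitz continuous derivative, then $d_2(Y_h,Y)\leq Ch^{2\beta}$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\mathfrak e(t)=\min(1,h^2/t)$. Then
\begin{equation}\label{eq:e}
\mathfrak e(t)\leq h^{2\beta}t^{-\beta},\qquad\int_0^T\mathfrak e(t)(1+t^{\beta-1})\,\dl t\leq Ch^{2\beta}.
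\end{equation}
For $s<t$ let $\mathcal E(t,x;s,y)=\one_{s<\fl t}G^h_{\fl t-\fl s}(x,y)-G_{t-s}(x,y)$. By Lemma~\ref{lem:kernel}, we have $|\mathcal E|\leq C(t-s)^{-d/2}$, and the integrals of $|\mathcal E|$ over $x$ and over $y$ are at most $C\mathfrak e(t-s)$. Likewise $e_0(t)=S_h(\fl t)X_0-S(t)X_0$ satisfies $\|e_0(t)\|_\infty\leq C\mathfrak e(t)$. The error $v=X_h-X$ solves
\begin{gather*}
v=e+S\star\big((f(X_h)-f(X))\lambda+(\sigma(X_h)-\sigma(X))L\big),\\
e(t,x)=e_0(t,x)+\int_0^t\!\!\int_\cO\mathcal E(t,x;\cdot)\,\big(f(X_h)\,\dl\lambda+\sigma(X_h)\,\dl L\big).
\end{gather*}

(i) We have $\int|\mathcal E|^p\,\dl x\leq C\mathfrak e(t-s)(t-s)^{\beta-1}$. The proof of Lemma~\ref{lem:conv} and \eqref{eq:e} give $\E_\Q\|e(t)\|^p\leq Ch^{2\beta}t^{-\beta}$. By Gronwall's lemma $v$ obeys the same bound. Now \eqref{eq:PQ} with $q=1$ yields $\E|Y_h-Y|\leq Ch^{2\beta/p}$.

(ii) Let $\varphi$ be admissible for $d_2$. Put
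\[
\bar f=\int_0^1f'(X+rv)\,\dl r,\qquad\bar\varphi=\int_0^1\nabla\varphi(Y+r(Y_h-Y))\,\dl r .
\]
Then $v=e+S\star\bar fv\lambda$ and $\varphi(Y_h)-\varphi(Y)=\bar\varphi\cdot\Pi(v)$. Iterating the first identity, we write the weak error as a sum over $1\leq i\leq m$ and $\ell\geq0$ of the integrals of
\[
\E[F\,e(s_\ell,x_\ell)],\qquad F=\bar\varphi_i\prod_{j=1}^\ell\bar f(s_j,x_j),
\]
against $\mu_i(\dl s_0)\,\psi_i(x_0)\,\dl x_0\prod_{j=1}^\ell G_{s_{j-1}-s_j}(x_{j-1},x_j)\,\dl x_j\,\dl s_j$ over $s_0>\dots>s_\ell>0$. For $\ell\geq1$ the ordering of the times produces a factor $1/(\ell-1)!$. It therefore suffices to prove
\begin{equation}\label{eq:dual}
|\E[F\,e(s_\ell,x_\ell)]|\leq C^{\ell+1}h^{2\beta}s_\ell^{-\beta}.
\end{equation}

Since $q=1$, we may write $L=b'\lambda+\sqrt aW+\int z\,\tilde N(\cdot,\dl z)$. We have $|F|\leq C^{\ell+1}$. We also have $\sup_{t,x}\E|X_h(t,x)|\leq C$, by \eqref{eq:PQ}, Gronwall's lemma and the argument of Lemma~\ref{lem:conv} without the integration over $x$. By \eqref{eq:e}, the contributions of $e_0$ and of the Lebesgue integrals satisfy \eqref{eq:dual}.

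For the stochastic integrals we need the effect of adding a finite signed measure $\varpi$ to $L$. As the noise is additive, the resulting change of $X_h$ is bounded pathwise by a Neumann series. Its $j$-th term is $C^{j+1}$ times a convolution of $j+1$ kernels $|G^h|$, applied to $|\varpi|$. In such a convolution from time $s$ to time $t$, one kernel has a time argument of at least $(t-s)/(2j+2)$. Bound this kernel by its supremum and integrate the others in space. The $j$ ordered time integrals give $T^j/j!$. Hence $X_h(t)$ changes by at most $C\int_{s<t}(t-s)^{-d/2}\,\dl|\varpi|$ in $L^\infty$, and by at most $C\|\varpi\|_{\TV}$ in $L^1$. The same holds for $X(t)$. If $\varpi$ is carried by times $s<s_\ell$, it follows that $F$ changes by at most
\begin{equation}\label{eq:DF}
C^{\ell+1}\min\Big(1,\int(s_\ell-s)^{-d/2}\,|\varpi|(\dl s,\dl y)\Big).
\end{equation}

Take $\varpi=z\delta_{(s,y)}$, and use $\min(1,r)\leq r^{p-1}$ for the jumps with $|z|\leq1$. This gives
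\[
\int|z|\,\E|D_{s,y,z}F|\,\nu(\dl z)\leq C^{\ell+1}(s_\ell-s)^{\beta-1}.
\]
Apply \eqref{eq:mecke} to the jumps with $|z|>\eps$ and let $\eps\to0$. The Poisson integral then contributes at most
\[
C^{\ell+1}\int_0^{s_\ell}\mathfrak e(s_\ell-s)(s_\ell-s)^{\beta-1}\,\dl s\leq C^{\ell+1}h^{2\beta}.
\]
If $a>0$, then $d=1$ and $\beta=\frac12$. With $g=\mathcal E(s_\ell,x_\ell;\cdot)$, the Cameron--Martin formula shows that $\E[F\,W(g)]$ is the derivative of $\E F(W+rg\lambda,N)$ at $r=0$. So \eqref{eq:DF} leads to the same bound. This proves \eqref{eq:dual}.
\end{proof}

\subsection{Proof of the main result}\label{sub:proof}
Only the upper bound needs proof, and we may assume that $h$ is small. Let $\varpi$ and $\varpi_h$ be the laws of $Y$ and $Y_h$. Their $q$-th moments are bounded, by \eqref{eq:PQ} and \eqref{eq:stab}. Fix a real Schwartz function $\Psi$ on $\R^m$ whose Fourier transform equals one on the unit ball. Put $\Psi_h(y)=h^{-m\eps/j}\Psi(h^{-\eps/j}y)$. If $|\varphi|\leq1$, the derivatives of $\varphi*\Psi_h$ up to order $j$ are bounded by $Ch^{-\eps}$. Hence
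\[
\|(\varpi_h-\varpi)*\Psi_h\|_{\TV}\leq Ch^{-\eps}d_j(Y_h,Y).
\]
It remains to show that
\begin{equation}\label{eq:moll}
\|\varpi-\varpi*\Psi_h\|_{\TV}+\|\varpi_h-\varpi_h*\Psi_h\|_{\TV}\leq Ch^R .
\end{equation}

The Fourier transform of $\varpi-\varpi*\Psi_h$ vanishes for $|\xi|\leq h^{-\eps/j}$. By \eqref{eq:decay}, its $L^1$ norm is smaller than any power of $h$. So \eqref{eq:fourier} bounds the first term in \eqref{eq:moll}.

For the second term take $K$ from Proposition~\ref{prop:fourier}, and put $\theta=1/(2K)$ and $\varrho=\exp(-h^{-\theta})$. Let $\varpi_h'$ be the law of $Y_h+\varrho^2Z$, where $Z$ is an independent standard Gaussian vector. By Lemma~\ref{lem:shift},
\[
\|\varpi_h-\varpi_h'\|_{\TV}\leq Ch^R+2\bP(|Z|>1/\varrho)\leq Ch^R .
\]
If $1\leq|\xi|\leq\varrho^{-4}$, then $n=\lceil(\log|\xi|)^2\rceil$ satisfies $n^K\leq C/h\leq1/k$. For large $|\xi|$ in this range, Proposition~\ref{prop:fourier} thus gives \eqref{eq:decay} for $X_h$, with constants independent of $h$. If $|\xi|\geq\varrho^{-4}$, then
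\[
|\widehat{\varpi_h'}(\xi)|\leq e^{-\varrho^4|\xi|^2/2}\leq e^{-|\xi|/2}.
\]
Hence $\widehat{\varpi_h'}$ decays faster than any power, uniformly in $h$. As for $\varpi$, we conclude that $\|\varpi_h'-\varpi_h'*\Psi_h\|_{\TV}\leq Ch^R$. Since $\|\Psi_h\|_{L^1}=\|\Psi\|_{L^1}$, we may replace $\varpi_h'$ by $\varpi_h$ at the price of another term $Ch^R$. This proves \eqref{eq:moll} and Theorem~\ref{thm:main}.\qed

\appendix
\section{The discrete heat kernel}

The following estimates are a standard form of the local limit theorem.

\begin{lemma}\label{lem:kernel}
Under Assumption~\ref{as:disc}, the semigroup $S_h$ satisfies Assumption~\ref{as:kernel} with $C_0$ independent of $h$. Its kernel is symmetric. For $t\in(0,T]$ and $r\in k\N$ with $|r-t|\leq k$,
\begin{equation}\label{eq:kerr}
\sup_{x\in\cO}\int_\cO|G_r^h(x,y)-G_t(x,y)|\,\dl y\leq C\min(1,h^2/t).
\end{equation}
\end{lemma}

\begin{proof}
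Extend functions on $\cO$ to $\R^d$ so that they are odd and $2$-periodic in each variable. Then $S_h(\ell k)$, $\ell\geq1$, is the restriction of the corresponding operator for the grid $h\Z^d$. With the nodal basis functions $\phi_i$, the kernel of that operator is
\begin{gather*}
g^h_{\ell k}(x,y)=h^{-d}\sum_{i,j\in\Z^d}\phi_i(x)\,\gamma_\ell(i-j)\,\phi_j(y),\\
\gamma_\ell(j)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\frac{\mathsf R(\zeta)^\ell}{\mathsf M(\zeta)}\,e^{\ii j\cdot\zeta}\,\dl\zeta .
\end{gather*}
Here $\mathsf M$ and $\mathsf R$ are the symbols of the normalized mass matrix and of $(\mathrm{id}+kA_h)^{-1}$:
\[
\mathsf M(\zeta)=\prod_{i=1}^d\frac{2+\cos\zeta_i}3,\qquad\frac1{\mathsf R(\zeta)}=1+\vartheta\sum_{i=1}^d\frac{6(1-\cos\zeta_i)}{2+\cos\zeta_i}.
\]
The functions $\mathsf R$ and $1/\mathsf M$ are even, periodic and holomorphic near $\R^d$, and $0<\mathsf R<1$ on $[-\pi,\pi]^d\setminus\{0\}$. Near zero, $\mathsf R(\zeta)=\exp(-\vartheta\,\zeta\cdot\zeta+O(|\zeta|^4))$ and $\mathsf M(\zeta)=1+O(|\zeta|^2)$. For $\operatorname{Re}\zeta\in[-\pi,\pi]^d$ and $|\operatorname{Im}\zeta|\leq c/\sqrt\ell$ it follows that
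\[
\Big|\frac{\mathsf R(\zeta)^\ell}{\mathsf M(\zeta)}-\sum_{j\in\Z^d}e^{-\ell\vartheta(\zeta+2\pi j)\cdot(\zeta+2\pi j)}\Big|\leq\frac C\ell\,e^{-c\ell|\operatorname{Re}\zeta|^2}.
\]
By Poisson summation, the Fourier coefficients of the sum are $g_{\ell\vartheta}(j)$, where $g_t$ is the heat kernel of $\R^d$. Shifting the contour by $\ii cj/(|j|\sqrt\ell)$ for $j\neq0$ gives
\[
|\gamma_\ell(j)-g_{\ell\vartheta}(j)|\leq C\ell^{-1-d/2}e^{-c|j|/\sqrt\ell},\qquad j\in\Z^d .
\]
Now $h^{-d}g_{\ell\vartheta}(j)=g_{\ell k}(hj)$, and the error of multilinear interpolation is bounded by $Ch^2$ times the second derivatives. Therefore
\begin{equation}\label{eq:llt}
|g_t^h(x,y)-g_t(x-y)|\leq C\,\frac{h^2}t\,t^{-d/2}e^{-c|x-y|/\sqrt t},\qquad t\in k\N .
\end{equation}

The kernels $G^h$ and $G$ are signed sums of $g^h$ and $g$ over the reflected images $y'$ of $y$, and $|x-y'|\geq|x-y|$ for $x,y\in\cO$. So \eqref{eq:llt} also holds for $G_t^h-G_t$ and $t\leq T+1$, with other constants. This proves \eqref{eq:K1}. Together with $\int|\partial_tG_t(x,y)|\,\dl y\leq C/t$ it proves \eqref{eq:kerr}. Finally, $\int_{\R^d}g_t^h(x,y)\,\dl y=1$, and the odd extension of a Lipschitz function vanishing on $\partial\cO$ has the same Lipschitz constant. Hence \eqref{eq:K2} follows from \eqref{eq:llt} as well.
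\end{proof}

\end{document}
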